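\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nabla^\bot}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gauss map of the skew mean curvature flow\\ in Riemannian manifolds and beyond singularities}
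\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Gauss map of a smooth skew mean curvature flow (SMCF) in Euclidean space is known to solve a Schr\"odinger flow. We extend this to every oriented Riemannian manifold, where a curvature potential appears. We then prove that the divergence form of this flow has a solution for all time starting from any integral cycle of codimension two. Conversely, as long as a smooth closed embedded SMCF exists, its Gauss map is the only weak solution with its initial value, and it is stable in $L^2$. The last two results were previously known for curves in $\Real^3$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew mean curvature flow} (SMCF) moves a submanifold of codimension two by its mean curvature vector, turned through a right angle in the normal plane. It is the conjectured law of motion of vortices in superfluids \cite{J}, and it is the Hamiltonian flow of the volume on the space of vortex membranes \cite{HV,Kh}. For curves in $\Real^3$ it is the \emph{vortex filament equation} (VFE) $\p_t\gamma=\p_s\gamma\times\p_s^2\gamma$, and the unit tangent $u=\p_s\gamma$ then solves the Schr\"odinger flow $\p_tu=u\times\p_s^2u$ into $S^2$.

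Song \cite{S1} proved the analogue of the last fact in all dimensions: the Gauss map $\rho$ of a smooth SMCF in $\Real^{m+2}$ satisfies
\begin{equation}\label{e:song}
\p_t\rho=\tJ\tau(\rho),
\end{equation}
where $\tJ$ is the complex structure of the Grassmannian $G(m,2)$ and $\tau$ is the tension field. That theorem needs a flat ambient space and goes in one direction only. It also ends with the smooth solution, which in higher dimensions can blow up in finite time \cite{KY}.

In this note, we remove these three restrictions.

More precisely, let $m\ge1$ and let $N$ be an oriented Riemannian manifold of dimension $m+2$, with connection $D$, curvature $R$ and volume form $\Omega$. We do not assume that $N$ is compact or complete. A smooth family of immersions $F_t=F(t,\cdot):\Si\to N$ of an oriented $m$-manifold solves the SMCF if
\begin{equation}\label{e:SMCF}
\p_tF=J\bH,
\end{equation}
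where $\bH$ is the mean curvature vector and $J$ is the positive rotation by $\pi/2$ in the normal plane. We write $g_t$ and $\mu_t$ for the induced metric and measure. The Gauss map $\rho_t$ takes values in the bundle $G$ of oriented $m$-planes in $TN$. For $\xi\in G$ with oriented orthonormal basis $e_1,\dots,e_m$, an $m$-form $\om$ and a vector field $X$, put
\[
U(\xi)=\frac14\sum_{i,j}\ip{R(e_i,e_j)e_j}{e_i},\qquad
\om(\xi)=\om(e_1,\dots,e_m),\qquad
\dv_\xi X=\sum_i\ip{D_{e_i}X}{e_i}.
\]
The equation that replaces \eqref{e:song} is the Schr\"odinger flow with potential
\begin{equation}\label{e:sch}
D_t\rho=\tJ\big(\tau(\rho)+\grad U(\rho)\big),
\end{equation}
where the tension field and the gradient are taken along the fibers of $G$.

Test \eqref{e:sch} with a compactly supported $m$-form $\om$, and integrate over a closed submanifold moving with velocity $J\bH$. It turns out that every derivative of $\rho$ can be moved onto $\om$ (Lemma~\ref{l:div}). The result is the divergence form
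\[
\frac{d}{dt}\int_\Si\om(\rho)\,d\mu_t=-\int_\Si\dv_\rho X_\om\,d\mu_t,
\qquad\text{where $X_\om$ is defined by } \iota_{X_\om}\Omega=d\om .
\]
This is Jerrard's weak formulation \cite{J} of \eqref{e:SMCF}. It involves the Gauss map only through the measure $(\rho_t)_\#\mu_t$ on $G$. We therefore regard any finite Radon measure on $G$, that is, any oriented varifold, as a \emph{generalized Gauss map}. An \emph{integral cycle} is an integer multiplicity rectifiable $m$-current $T$ with no boundary and with finite mass $\M(T)$. It has a generalized Gauss map $V_T$, recalled in Section~\ref{s:cycles}. The following definition is adapted from Jerrard and Smets \cite{JS}.

\begin{defn}\label{d:weak}
Let $T_0$ be an integral cycle, and let $I$ be $[0,t_1]$ or $[0,\infty)$. A measurable family $(V_t)_{t\in I}$ of generalized Gauss maps is a \emph{weak solution with initial value $T_0$} if, for almost every $t$, we have $V_t(G)\le\M(T_0)$ and
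\begin{equation}\label{e:weak}
\int_G\om(\xi)\,dV_t=T_0(\om)-\int_0^t\!\!\int_G\dv_\xi X_\om\,dV_s\,ds
\end{equation}
for all compactly supported smooth $m$-forms $\om$. The right-hand side defines a current $T_t$ for every $t\in I$. The solution is called \emph{integral} if every $T_t$ is an integral cycle.
\end{defn}

We give $G$ the Sasaki metric, which is the product metric when $N=\Real^{m+2}$. Our main result is as follows.

\begin{thm}\label{t:main}
Let $N$ be any oriented Riemannian manifold of dimension $m+2\ge3$.
\begin{enumerate}
\item[(i)] The Gauss map of every smooth solution $F$ of \eqref{e:SMCF} satisfies \eqref{e:sch}. If $\Si$ is closed and $F_0$ is an embedding, then $(\rho_t)_\#\mu_t$ is an integral weak solution.
\item[(ii)] Every integral cycle in $N$ is the initial value of an integral weak solution on $[0,\infty)$.
\item[(iii)] Let $\Si$ be closed and let $F:[0,t_1]\times\Si\to N$ be a smooth solution of \eqref{e:SMCF} by embeddings. Then every weak solution on $[0,t_1]$ with initial value $F_0(\Si)$ is the Gauss map of $F$, that is, $V_t=(\rho_t)_\#\mu_t$ for almost every $t$. Moreover, put $\delta_t(\xi)=\min\{1,\dist(\xi,\rho_t(\Si))\}$. There is a constant $C=C(N,F)$ such that every weak solution, with any initial value $T_0$, satisfies
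\begin{equation}\label{e:stab}
\big(\M(T_0)-V_t(G)\big)+\int_G\delta_t^2\,dV_t\le C\int_G\delta_0^2\,dV_{T_0}
\quad\text{for a.e. } t\in[0,t_1].
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{c:continue}
Let $F$ be a smooth solution of \eqref{e:SMCF} on $[0,t_*)$, with $\Si$ closed and $F_0$ an embedding. Then its Gauss map extends to an integral weak solution on $[0,\infty)$.
\end{cor}

\begin{rem}
For $N=\Real^{m+2}$, equation \eqref{e:sch} is \eqref{e:song}. For $m\ge2$ and $N$ connected, the potential term vanishes identically exactly when $N$ has constant curvature (Lemma~\ref{l:potential}). Embeddedness cannot be dropped from (iii), since two circles meeting at a point already have more than one weak evolution \cite{JS}. Outside the setting of (iii), we claim neither uniqueness nor that $V_t=V_{T_t}$.
\end{rem}

Equations for the Gauss map go back to Ruh and Vilms \cite{RV} for submanifolds with parallel mean curvature, and to Wang \cite{W} for the mean curvature flow. Koike and Yamamoto \cite{KoY} extended Wang's theorem to curved ambient spaces. Part (i) is the skew counterpart of their result, and it is the easy part of Theorem~\ref{t:main}.

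The closest earlier work on (ii) and (iii) is that of Jerrard and Smets \cite{JS}, who proved both for $m=1$ and $N=\Real^3$. Their existence proof rests on the global solvability of the VFE for smooth curves, which has no analogue in general dimension. Eiter, Lasarzik and \'Sliwi\'nski \cite{ELS} recently gave another existence and weak--strong uniqueness theory for curves in $\Real^3$. They use a time discretization in the convex class of divergence-free measures, and give up integrality.

For $m\ge2$, the known theory concerns immersions in Euclidean space. Local existence and uniqueness are proved in \cite{SS,S2,HT}, with uniqueness among $C^2$ solutions in \cite{HT}. Global existence is known for small perturbations of a plane; see \cite{HLT}, and \cite{SZZ} for critical regularity when $m\ge3$. Solving the SMCF weakly from rough submanifolds is posed as a problem in \cite[Section 1.3]{S2}. To our knowledge, (ii) is the first global existence theorem for arbitrary data when $m\geq 2$, and (iii) is the first uniqueness theorem in those dimensions in which the competitor is an arbitrary varifold solution.

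Both (ii) and (iii) come from one identity: the Lie derivative of $\om$ along its own vector field $X_\om$ is exact. For (ii), we regularize the mass by a minimization over integral cycles. The identity shows that an explicit time step changes the regularized mass only to second order, so no smooth solution of the SMCF is needed. Moreau--Yosida regularizations of Hamiltonians were used in the Wasserstein space by Kim \cite{Kim}. For (iii), we use the relative energy introduced in \cite{JS}; see \cite{FHLS} for this method in mean curvature flow. The required pointwise estimate follows from the identity and \eqref{e:sch}, with no expansion in coordinates. Part (i) is proved in Section~\ref{s:smooth}, together with a converse of \eqref{e:song} for smooth immersions. Parts (ii) and (iii) are proved in Section~\ref{s:weak}.

\section{Grassmann bundles and Gauss map}

\subsection{The tangent space of $G$}

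We identify $\xi\in G$ with the unit $m$-vector $e_1\wedge\cdots\wedge e_m\in\Lambda^mTN$. As in \cite[Section 2]{S1}, the tangent space of the fiber at $\xi$ is identified isometrically with $\Hom(\xi,\xi^\bot)$ by
\[
S\longmapsto\sum_i e_1\wedge\cdots\wedge Se_i\wedge\cdots\wedge e_m .
\]
The rotation $J$ of $\xi^\bot$ is fixed by requiring $e_1,\dots,e_m,\nu,J\nu$ to be positively oriented. The complex structure of the fiber is $\tJ S=J\circ S$.

The velocity of a curve $\xi(s)$ in $G$ is determined by its \emph{base component}, which is the velocity of its projection to $N$, and its \emph{fiber component} $D_s\xi\in\Hom(\xi,\xi^\bot)$. The Sasaki metric is the sum of the squared norms of the two components.

Differentiating $U$ in the direction $S$ gives four terms, which are equal by the symmetries of $R$. Hence
\begin{equation}\label{e:gradU}
(\grad U(\xi))e_j=\sum_i\big(R(e_j,e_i)e_i\big)^\bot .
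\end{equation}
Our convention is $R(a,b)=[D_a,D_b]-D_{[a,b]}$.

\begin{lem}\label{l:potential}
Suppose $N$ is connected. Then $\grad U\equiv0$ if and only if $m=1$ or $N$ has constant sectional curvature.
\end{lem}

\begin{proof}
In both cases $U$ is constant. Conversely, let $m\ge2$ and $\grad U\equiv0$. Given an orthonormal basis $a,f_1,\dots,f_m,c$ of $T_xN$, apply \eqref{e:gradU} to the plane spanned by $a$ and any $m-1$ of the $f_i$. We find that any $m-1$ of the $m$ numbers $\ip{R(a,f_i)f_i}{c}$ have sum zero, so all of them vanish. Thus $\ip{R(a,b)b}{c}=0$ for all orthonormal triples. The sectional curvature is therefore unchanged when a $2$-plane rotates about a line in it, so it depends only on $x$. By Schur's theorem it is constant.
\end{proof}

\subsection{The Gauss map of an immersion}

Let $f:\Si\to N$ be an immersion with induced metric $g$ and second fundamental form $\bA$. Its Gauss map $\rho$ is a section of $f^*\Lambda^mTN$. We define $\tau(\rho)$ as the orthogonal projection of $\tr_gD^2\rho$ to the tangent space of the fiber. In Euclidean space this is the usual tension field. The first formula below is known; see \cite{RV} and \cite[Section 3]{KoY}.

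\begin{lem}\label{l:tension}
For every immersion,
\begin{equation}\label{e:tension}
\tau(\rho)+\grad U(\rho)=\nn\bH .
\end{equation}
For every smooth family of immersions $F$, the fiber component of $\p_t\rho$ is given by
\begin{equation}\label{e:variation}
(D_t\rho)e_j=(D_{e_j}\p_tF)^\bot .
\end{equation}
\end{lem}

\begin{proof}
Take a local oriented orthonormal frame $e_i$ with $\nabla e_i=0$ at a given point. Near that point,
\[
D_{e_i}\rho=\sum_je_1\wedge\cdots\wedge\underbrace{\bA(e_i,e_j)}_{j}\wedge\cdots\wedge e_m .
\]
Differentiate once more. Multiples of $\rho$ and terms with two normal factors are orthogonal to the fiber. What remains is $\tau(\rho)e_j=\sum_i(\nabla_{e_i}\bA)(e_i,e_j)$. The Codazzi equation reads
\[
(\nabla_{e_j}\bA)(e_i,e_i)-(\nabla_{e_i}\bA)(e_j,e_i)=(R(e_j,e_i)e_i)^\bot .
\]
Summing over $i$ and using \eqref{e:gradU} gives \eqref{e:tension}.

In oriented coordinates, $\rho$ is the normalization of $\p_1F\wedge\cdots\wedge\p_mF$, and $D_t\p_jF=D_j\p_tF$. The tangential parts of these derivatives contribute only a multiple of $\rho$, which the normalization removes. This gives \eqref{e:variation}.
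\end{proof}

\subsection{Integral cycles}\label{s:cycles}

From now on, all forms on $N$ used as test forms are smooth and compactly supported. We view an $m$-form $\om$ also as the function $\xi\mapsto\om(\xi)$ on $G$. An $m$-current $T$ is a \emph{cycle} if it vanishes on exact forms $d\beta$. Its mass is
\[
\M(T)=\sup\{T(\om):\om\le1\text{ on }G\},
\]
which is lower semicontinuous under weak convergence.

An integral cycle has the form $T(\om)=\int_M\om(\rho)\,\theta\,d\mathcal H^m$. Here $M$ is a countably rectifiable set, $\rho$ is a measurable orientation of its approximate tangent planes, and $\theta$ is an integrable function with values in the positive integers. We set $V_T=\rho_\#(\theta\,\mathcal H^m|_M)$, so that $V_T(G)=\M(T)$ and $\int\om\,dV_T=T(\om)$.

We use the compactness theorem of Federer and Fleming \cite{FF}; see \cite[Theorem 27.3]{Sim}. It is a local statement, so it passes to $N$ by charts and a diagonal argument.

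\begin{thm}[Federer--Fleming]\label{t:FF}
A sequence of integral cycles in $N$ with bounded masses has a subsequence that converges weakly to an integral cycle.
\end{thm}

Let $X$ be a compactly supported vector field with flow $\phi_s$. For $\xi\in G$,
\begin{equation}\label{e:push}
D_s(\phi_{s*}\xi)\big|_{s=0}=\sum_ie_1\wedge\cdots\wedge D_{e_i}X\wedge\cdots\wedge e_m
=(\dv_\xi X)\,\xi+(DX|_\xi)^\bot .
\end{equation}
If $T$ is an integral cycle, so is $\phi_{s\#}T$. By the area formula its mass is $\int|\phi_{s*}\xi|\,dV_T$. Therefore
\begin{equation}\label{e:first}
\frac{d}{ds}\Big|_{s=0}\M(\phi_{s\#}T)=\int_G\dv_\xi X\,dV_T,\qquad
\frac{d}{ds}\Big|_{s=0}(\phi_{s\#}T)(\om)=T(\Lie_X\om).
\end{equation}

\subsection{The vector field of a form}

The field $X_\om$ has compact support and depends linearly on $\om$. We abbreviate
\[
q_\om(\xi)=-\dv_\xi X_\om .
\]
This is a smooth compactly supported function on $G$, bounded by a constant times $\|\om\|_{C^2}$.

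\begin{lem}\label{l:key}
Let $\om$ be an $m$-form and $X=X_\om$.
\begin{enumerate}
\item[(a)] $\Lie_X\om=d(\iota_X\om)$. In particular, $T(\Lie_X\om)=0$ for every cycle $T$.
\item[(b)] If $\Si$ is closed and $f_s$ is a variation of an immersion $f:\Si\to N$ with normal velocity $v$, then
\[
\frac{d}{ds}\Big|_{s=0}\int_\Si f_s^*\om=\int_\Si\ip{JX^\bot}{v}\,d\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\iota_Xd\om=\iota_X\iota_X\Omega=0$, Cartan's formula gives (a). By Cartan's formula and Stokes' theorem, the derivative in (b) is the integral of
\[
d\om(v,e_1,\dots,e_m)=\Omega(X,v,e_1,\dots,e_m)=\Omega(e_1,\dots,e_m,X^\bot,v)=\ip{JX^\bot}{v}.\qedhere
\]
\end{proof}

\section{Gauss map of smooth SMCF}\label{s:smooth}

\subsection{The Schr\"odinger operator in divergence form}

The normal connection is a metric connection on an oriented plane bundle, so it commutes with $J$. Hence \eqref{e:tension} gives, for every immersion,
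\begin{equation}\label{e:JH}
\tJ\big(\tau(\rho)+\grad U(\rho)\big)=\nn(J\bH).
\end{equation}

\begin{lem}\label{l:div}
For every immersion $f$ of a closed manifold $\Si$ and every $m$-form $\om$,
\[
\int_\Si\Big[(D_{J\bH}\,\om)(\rho)+\om\Big(\tJ\big(\tau(\rho)+\grad U(\rho)\big)\Big)\Big]d\mu=\int_\Si q_\om(\rho)\,d\mu .
\]
\end{lem}

\begin{proof}
Vary $f$ with velocity $v=J\bH$. The measure $\mu$ is stationary, because $\ip{\bH}{v}=0$. By \eqref{e:variation} and \eqref{e:JH}, the left-hand side is therefore the derivative of $\int\om(\rho)\,d\mu=\int f^*\om$. By Lemma~\ref{l:key}(b) and the divergence theorem, this derivative equals
\[
\int_\Si\ip{JX_\om^\bot}{J\bH}\,d\mu=\int_\Si\ip{X_\om}{\bH}\,d\mu=-\int_\Si\dv_\rho X_\om\,d\mu .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(i)}

\begin{proof}
Let $F$ be any smooth family of immersions and put $W=\p_tF-J\bH$. By \eqref{e:variation} and \eqref{e:JH},
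\begin{equation}\label{e:defect}
D_t\rho-\tJ\big(\tau(\rho)+\grad U(\rho)\big)=(DW)^\bot .
\end{equation}
For the SMCF we have $W=0$, and \eqref{e:sch} follows.

Now let $\Si$ be closed. Along the SMCF the measure $\mu_t$ does not depend on $t$. By \eqref{e:sch} and Lemma~\ref{l:div},
\[
\frac{d}{dt}\int_\Si\om(\rho)\,d\mu_t=\int_\Si\big[(D_{J\bH}\,\om)(\rho)+\om(D_t\rho)\big]d\mu_t=\int_\Si q_\om(\rho)\,d\mu_t .
\]
So $V_t=(\rho_t)_\#\mu_t$ satisfies \eqref{e:weak}, and $T_t=F_{t\#}[\Si]$ is an integral cycle. If $F_0$ is an embedding, then $V_t(G)=\Vol(\Si,g_0)=\M(T_0)$.
\end{proof}

\subsection{A converse for immersions}

Identity \eqref{e:defect} also gives a converse of \eqref{e:song} that needs no embeddedness. It is an infinitesimal relative of the work of Dajczer and Gromoll \cite{DG} on isometric immersions with the same Gauss map.

\begin{cor}
Let $F$ be a smooth family of immersions of a closed connected manifold $\Si$ into $\Real^{m+2}$. Then $F$ solves the SMCF up to a time-dependent translation if and only if
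\[
\p_t\rho=\tJ\tau(\rho)\qquad\text{and}\qquad\p_tg=-2\ip{J\bH}{\bA}.
\]
\end{cor}

\begin{proof}
Put $b_{ij}=\ip{\p_iW}{\p_jF}$. Then $\p_tg_{ij}=-2\ip{J\bH}{\bA_{ij}}+b_{ij}+b_{ji}$. In view of \eqref{e:defect}, the two equations say that $dW$ is tangential and that $b$ is skew. This holds if $dW=0$.

Conversely, assume it holds. Then $\nabla_kb_{ij}=\ip{\nabla_k\nabla_iW}{\p_jF}$ is symmetric in $k,i$ and skew in $i,j$, so it vanishes. Thus $b$ is a parallel $2$-form. It is also exact, since $2b=d\ip{W}{dF}$. As $\Si$ is closed, $b=0$, and so $dW=0$.
\end{proof}

\section{Gauss map of weak SMCF}\label{s:weak}

\subsection{A regularized mass}

Exhaust $N$ by compact sets $K_a$, each contained in the interior of the next. For each $a$, choose a countable $C^2$-dense subset of the $m$-forms supported in $K_a$. List all the chosen forms as $\om_1,\om_2,\dots$.

Fix an integer $k\ge1$. To an integral cycle $T$ we attach two vectors in $\Real^k$:
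\[
L(T)=\big(T(\om_j)\big)_{j\le k},\qquad B(T)=\Big(\int_Gq_{\om_j}\,dV_T\Big)_{j\le k}.
\]
There is a constant $b_k$ such that $|B(T)|\le b_k\M(T)$. For $y\in\Real^k$ define
\[
\Phi(y)=\min\Big\{\M(T)+\frac k2\,|y-L(T)|^2:\ T\text{ an integral cycle}\Big\}.
\]
The zero cycle is admissible, so a minimizing sequence has bounded mass. The minimum is thus attained, by Theorem~\ref{t:FF} and the lower semicontinuity of mass.

\begin{lem}\label{l:step}
If $T$ is a minimizer for $y$, then $\ip{y-L(T)}{B(T)}=0$. Consequently, for all $h>0$,
\[
\Phi\big(y+hB(T)\big)\le\Phi(y)+\tfrac12\,k\,h^2b_k^2\,\Phi(y)^2 .
\]
\end{lem}

\begin{proof}
Set $\om=k\sum_{j\le k}\big(y_j-T(\om_j)\big)\om_j$, and let $\phi_s$ be the flow of $X=X_\om$. Every $\phi_{s\#}T$ is a competitor. By \eqref{e:first},
\[
0=\frac{d}{ds}\Big|_{s=0}\Big(\M(\phi_{s\#}T)+\frac k2|y-L(\phi_{s\#}T)|^2\Big)
=\int_G\dv_\xi X\,dV_T-T(\Lie_X\om).
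\]
The last term vanishes by Lemma~\ref{l:key}(a). Since $q_\om$ is linear in $\om$, the integral equals $-k\ip{y-L(T)}{B(T)}$. This proves the orthogonality.

Now use $T$ itself as a competitor at $y+hB(T)$:
\[
\Phi\big(y+hB(T)\big)\le\M(T)+\frac k2|y-L(T)|^2+\frac k2h^2|B(T)|^2=\Phi(y)+\frac k2h^2|B(T)|^2 .
\]
Finally, $|B(T)|\le b_k\M(T)\le b_k\Phi(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii)}

\begin{proof}
Let $\Lambda=\M(T_0)$. For each $k$ choose $h=h_k>0$ so small that
\[
h\,b_k(\Lambda+1)\le k^{-1},\qquad \tfrac12\,k\,h\,b_k^2(\Lambda+1)^2\le k^{-2}.
\]
Start from $y^0=L(T_0)$. Given $y^l$, pick a minimizer $T^{(l)}$ for $y^l$ and set
\[
y^{l+1}=y^l+hB(T^{(l)}).
\]
We have $\Phi(y^0)\le\Lambda$. By Lemma~\ref{l:step}, each step raises $\Phi$ by at most $h/k^2$ as long as $\Phi\le\Lambda+1$. By induction, $\Phi(y^l)\le\Lambda+lh/k^2\le\Lambda+1/k$ whenever $lh\le k$. For these $l$,
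\begin{equation}\label{e:bounds}
\M(T^{(l)})\le\Lambda+\frac1k,\qquad |y^l-L(T^{(l)})|^2\le\frac{2(\Lambda+1)}{k}.
\end{equation}

Put $T^k_t=T^{(l)}$ if $lh\le t<(l+1)h$ and $t\le k$, and put $T^k_t=0$ if $t>k$. Let $V^k_t=V_{T^k_t}$. By construction, $y^l=L(T_0)+\int_0^{lh}B(T^k_s)\,ds$. So for $j\le k$ and $t\le k$, \eqref{e:bounds} and the choice of $h$ give
\begin{equation}\label{e:approx}
\Big|T^k_t(\om_j)-T_0(\om_j)-\int_0^t\!\!\int_Gq_{\om_j}\,dV^k_s\,ds\Big|\le\Big(\frac{2(\Lambda+1)}{k}\Big)^{1/2}+\frac1k .
\end{equation}

We now let $k\to\infty$. Along a subsequence, the measures $V^k_t\,dt$ on $[0,\infty)\times G$ converge weakly to a Radon measure. By \eqref{e:bounds}, its time marginal is at most $\Lambda\,dt$. Hence it disintegrates as $V_t\,dt$, with $V_t(G)\le\Lambda$. It gives no mass to time slices, so
\begin{equation}\label{e:conv}
\int_0^t\!\!\int_G\varphi\,dV^k_s\,ds\longrightarrow\int_0^t\!\!\int_G\varphi\,dV_s\,ds
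\qquad\text{for all } t\ge0,\ \varphi\in C_c(G).
\end{equation}

Define $T_t$ by the right-hand side of \eqref{e:weak}. By \eqref{e:approx} and \eqref{e:conv}, $T^k_t(\om_j)\to T_t(\om_j)$ for every $t$ and $j$. For fixed $t$, the functionals $T^k_t$ and $T_t$ are uniformly bounded with respect to the $C^2$-norm on forms supported in $K_a$. By density, $T^k_t\to T_t$ weakly for every $t$. Theorem~\ref{t:FF} then shows that every $T_t$ is an integral cycle.

It remains to identify $T_t$ with the left-hand side of \eqref{e:weak}. We have $T^k_s(\om_j)=\int\om_j\,dV^k_s$. Integrate over $[0,t]$, and use dominated convergence on the left and \eqref{e:conv} on the right. This gives
\[
\int_0^tT_s(\om_j)\,ds=\int_0^t\!\!\int_G\om_j\,dV_s\,ds\qquad\text{for all } t, j.
\]
So for almost every $t$, the equality $T_t(\om)=\int\om\,dV_t$ holds for all the $\om_j$, and by density for all $\om$.
\end{proof}

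\begin{proof}[Proof of Corollary~\ref{c:continue}]
We may assume $t_*<\infty$. By part (i) and \eqref{e:weak}, the cycles $F_{t\#}[\Si]$ converge weakly as $t\to t_*$. By Theorem~\ref{t:FF}, the limit $T_*$ is an integral cycle, and $\M(T_*)\le\M(T_0)$. For $t\ge t_*$, continue with a solution starting from $T_*$, as provided by part (ii).
\end{proof}

\begin{rem}
Weak solutions retain the basic conservation laws. If $\om$ is closed, then $X_\om=0$, so $T_t(\om)$ is constant. In particular, the real homology class is preserved when $N$ is closed. Next let $N=\Real^{m+2}$, let $T_0$ have compact support, and let $\om$ have linear coefficients, so that $T_0(\om)$ is a component of the linear momentum. Cutting $\om$ off at a large scale $r$ gives a form $\om^r$ with $|q_{\om^r}|\le C/r$. Hence $T_t(\om^r)\to T_0(\om)$ as $r\to\infty$, for every $t$. Thus a cycle with nonzero momentum never disappears.
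\end{rem}

\subsection{A form adapted to a smooth solution}

Let $F$ be as in Theorem~\ref{t:main}(iii). Put $M_t=F_t(\Si)$ and $d_t=\dist(\cdot,M_t)$. Below, $c$ and $C$ denote positive constants that depend only on $N$ and $F$.

By compactness there is $r>0$ such that, for all $t$, the normal exponential map of $M_t$ is a diffeomorphism from the disc bundle of radius $2r$ onto $\{d_t<2r\}$. We take $r$ so small that all these tubes lie in one compact set. Extend $\rho_t$ to a field of planes $\hat\rho_t$ on the tube by parallel transport along normal geodesics. On the tube, $\hat\rho_t$ and $d_t^2$ are smooth in space and time.

Fix a smooth nonincreasing function $\chi$ with $\chi(s)=1-s$ for $s\le\frac12$ and $\chi(s)=0$ for $s\ge1$. Define
\[
\om_t=\chi(d_t^2/r^2)\,\ip{\hat\rho_t}{\cdot\,},\qquad X_t=X_{\om_t},\qquad\psi(t,\xi)=1-\om_t(\xi).
\]
From here on, $\om_t$ always denotes this family. Since $\xi$ and $\hat\rho_t$ are unit $m$-vectors,
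\begin{equation}\label{e:psi}
\psi=(1-\chi)+\tfrac12\chi\,|\xi-\hat\rho_t|^2\ge0 .
\end{equation}
The function $\psi$ vanishes on the compact submanifold
\[
\Gamma=\{(t,\rho_t(p)):t\in[0,t_1],\ p\in\Si\}\subset[0,t_1]\times G .
\]
As $\psi\geq0$, its differential vanishes on $\Gamma$ as well. At $t=0$ and $t=t_1$ this follows by continuity.

\begin{lem}\label{l:taylor}
If a bounded smooth function $u$ on $[0,t_1]\times G$ vanishes on $\Gamma$ together with its differential, then $|u|\le C_u\,\delta_t^2$ for some constant $C_u$. Moreover,
\[
c\,\delta_t^2\le\psi\le C\,\delta_t^2 .
\]
\end{lem}

\begin{proof}
Where $\delta_t$ is small, apply Taylor's theorem along a shortest geodesic in $G$ to $\rho_t(\Si)$. Elsewhere, use the boundedness of $u$. This proves the first claim, and with it the upper bound for $\psi$.

For the lower bound, let $x$ be the base point of $\xi$. If $d_t(x)^2\ge r^2/2$, then $\psi\ge\frac12$. Otherwise \eqref{e:psi} gives $\psi\ge d_t(x)^2/r^2+\frac14|\xi-\hat\rho_t(x)|^2$. In this case we join $\xi$ to $\hat\rho_t(x)$ within the fiber, and then follow the parallel transport back to $M_t$. This shows $\delta_t(\xi)\le C|\xi-\hat\rho_t(x)|+d_t(x)$.
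\end{proof}

\begin{lem}\label{l:velocity}
Along $M_t$ we have $X_t^\bot=J\bH$.
\end{lem}

\begin{proof}
On immersions $f:\Si\to N$, consider the functional
\[
\Vol(f)-\int_\Si f^*\om_t=\int_\Si\psi(t,\rho_f)\,d\mu_f .
\]
It is nonnegative and vanishes at $f=F_t$, so its first variation there is zero. By Lemma~\ref{l:key}(b), $\int\ip{\bH+JX_t^\bot}{v}\,d\mu_t=0$ for every normal field $v$. Hence $JX_t^\bot=-\bH$.
\end{proof}

The next lemma is where the Schr\"odinger flow enters.

\begin{lem}\label{l:pointwise}
The function
\[
u(t,\xi)=(\p_t\om_t)(\xi)-\dv_\xi X_t+(\Lie_{X_t}\om_t)(\xi)
\]
satisfies $|u|\le C\delta_t^2$ on $[0,t_1]\times G$.
\end{lem}

\begin{proof}
For fixed $t$, let $\phi_s$ be the flow of $X_t$. Let $\hat X_t$ be the vector field on $G$ that generates $\xi\mapsto\phi_{s*}\xi/|\phi_{s*}\xi|$. By \eqref{e:push}, its base component is $X_t$ and its fiber component is $(DX_t|_\xi)^\bot$. Put $Z=\p_t+\hat X_t$.

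We claim that $Z$ is tangent to $\Gamma$. By Lemma~\ref{l:velocity}, we can write $X_t\circ F_t=J\bH+F_{t*}w$ for a vector field $w$ on $\Si$. Differentiate $\rho$ in the direction $\p_t+w$. The base component of the derivative is $J\bH+F_{t*}w=X_t$. By \eqref{e:sch} and \eqref{e:JH}, its fiber component is
\[
D_t\rho+D_w\rho=\nn(J\bH)+\bA(w,\cdot)=(DX_t|_\rho)^\bot .
\]
So the derivative of $(t,p)\mapsto(t,\rho_t(p))$ along $\p_t+w$ is $Z$, which proves the claim.

Next, differentiate
\[
(\phi_s^*\om_t)(\xi)=|\phi_{s*}\xi|\,\Big(1-\psi\big(t,\phi_{s*}\xi/|\phi_{s*}\xi|\big)\Big)
\]
at $s=0$. This gives $(\Lie_{X_t}\om_t)(\xi)=(1-\psi)\dv_\xi X_t-\hat X_t\psi$. Since $(\p_t\om_t)(\xi)=-\p_t\psi$, we obtain
\[
u=-Z\psi-\psi\,\dv_\xi X_t .
\]

Recall that $\psi$ and $d\psi$ vanish on $\Gamma$. Hence the term $\psi\dv_\xi X_t$ vanishes on $\Gamma$ together with its differential, and $Z\psi=0$ on $\Gamma$. For any vector field $Y$ on $[0,t_1]\times G$,
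\[
Y(Z\psi)=Z(Y\psi)+[Y,Z]\psi .
\]
On $\Gamma$, the last term is zero because $d\psi=0$. The term $Z(Y\psi)$ is zero there because $Y\psi$ vanishes on $\Gamma$ and $Z$ is tangent to $\Gamma$. So $u$ and $du$ vanish on $\Gamma$. As $u$ has compact support, Lemma~\ref{l:taylor} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(iii)}

\begin{proof}
Let $(V_t)$ be a weak solution with initial value $T_0$. Every $T_t$ is a cycle, because $X_{d\beta}=0$.

We first insert the time-dependent form $\om_t$ into the definition of $T_t$. Write $\dot\om=\p_t\om$. Using $\om_t=\om_s+\int_s^t\dot\om_\sigma\,d\sigma$ and Fubini's theorem,
\begin{align*}
T_t(\om_t)&=T_0(\om_t)+\int_0^t\!\!\int_Gq_{\om_t}\,dV_s\,ds\\
&=T_0(\om_0)+\int_0^t\Big(T_0(\dot\om_\sigma)+\int_0^\sigma\!\!\int_Gq_{\dot\om_\sigma}\,dV_s\,ds\Big)d\sigma+\int_0^t\!\!\int_Gq_{\om_s}\,dV_s\,ds\\
&=T_0(\om_0)+\int_0^t\!\!\int_G(\dot\om_s+q_{\om_s})\,dV_s\,ds .
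\end{align*}
By Lemma~\ref{l:key}(a), $\int\Lie_{X_s}\om_s\,dV_s=T_s(\Lie_{X_s}\om_s)=0$ for almost every $s$. Therefore
\begin{equation}\label{e:rel}
T_t(\om_t)=T_0(\om_0)+\int_0^t\!\!\int_Gu(s,\xi)\,dV_s\,ds .
\end{equation}

Consider the Lipschitz function $E(t)=\M(T_0)-T_t(\om_t)$. For almost every $t$,
\begin{equation}\label{e:E}
E(t)=\big(\M(T_0)-V_t(G)\big)+\int_G\psi(t,\xi)\,dV_t ,
\end{equation}
and both terms are nonnegative. By \eqref{e:rel} and Lemmas~\ref{l:pointwise} and~\ref{l:taylor},
\[
|E'(t)|\le C\int_G\delta_t^2\,dV_t\le C\int_G\psi(t,\xi)\,dV_t\le CE(t)
\]
almost everywhere. Gronwall's inequality gives $E(t)\le e^{Ct}E(0)$, where $E(0)=\int\psi(0,\xi)\,dV_{T_0}$. Combining this with \eqref{e:E} and Lemma~\ref{l:taylor} yields \eqref{e:stab}.

Now let $T_0=F_{0\#}[\Si]$. The right-hand side of \eqref{e:stab} is zero. So for almost every $t$, the measure $V_t$ is concentrated on $\rho_t(\Si)$, and $V_t=(\rho_t)_\#\lambda_t$ for a measure $\lambda_t$ on $\Si$. The current $T_t$ is a cycle, and every $(m-1)$-form on $M_t$ extends to $N$. Hence $\int\dv_{g_t}w\,d\lambda_t=0$ for every vector field $w$ on $\Si$. Thus $\lambda_t$ has zero distributional gradient. On each component $\Si_a$ of $\Si$ we get $\lambda_t=\theta_a(t)\mu_t$, for a constant $\theta_a(t)$.

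The tubes around different components are disjoint. Let $\om^a_t$ be the part of $\om_t$ supported in the tube around $F_t(\Si_a)$. Then \eqref{e:rel} holds for $\om_t^a$, with $u$ replaced by its restriction to that tube. This restriction vanishes on $\Gamma$, so $T_t(\om_t^a)$ is constant. In other words,
\[
\theta_a(t)\Vol(\Si_a,g_t)=\Vol(\Si_a,g_0).
\]
The SMCF preserves the volume of each component, so $\theta_a(t)=1$. We conclude that $V_t=(\rho_t)_\#\mu_t$ for almost every $t$.
\end{proof}

\end{document}
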